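\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Ds}{(-\Delta)^\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of the integral representation for Hardy--H\'enon equations of higher fractional order, with Liouville and symmetry theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H.~Yang proved that nonnegative solutions of
\[
\Ds u=|x|^{-\alpha}u^p,\qquad 0<\sigma<n/2,\quad \alpha<2\sigma,\quad p>1,
\]
are the Riesz potentials of their right-hand sides, a singularity at the origin being allowed when $p\ge\frac{n-\alpha}{n-2\sigma}$. We give a short, self-contained proof of this theorem in its full range. The main step is that the weighted $L^1$ norm which defines the class of solutions is bounded, at every scale, in terms of its own $p$-th root. This one estimate controls both the origin and infinity, so that no bootstrap and no Liouville theorem for $\sigma$-harmonic functions are needed. We also obtain Yang's two applications, subcritical nonexistence and radial symmetry, from a single comparison lemma.
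\end{abstract}

\section{Introduction and main results}

Fractional powers of the Laplacian occur in models of anomalous diffusion and, with orders up to the dimension, in conformal geometry. Above order two the maximum principle fails in general. For this reason, positive solutions are usually studied by first converting the differential equation into an integral equation with a positive kernel.

This paper concerns that conversion for the Hardy--H\'enon equation
\begin{equation}\label{PDE}
\Ds u=|x|^{-\alpha}u^p,
\end{equation}
where, throughout, $0<\sigma<n/2$, $-\infty<\alpha<2\sigma$ and $p>1$. If $\sigma=k+\sigma'$ with $k$ an integer and $0\le\sigma'<1$, then $\Ds=(-\Delta)^{\sigma'}(-\Delta)^k$. Here $(-\Delta)^0$ is the identity and, for $\sigma'>0$,
\begin{equation}\label{def}
(-\Delta)^{\sigma'}h(x)=\frac{c_{n,\sigma'}}2\int_{\Rn}\frac{2h(x)-h(x+y)-h(x-y)}{|y|^{n+2\sigma'}}\,dy,
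\end{equation}
normalized so that $\Ds e^{ix\cdot\xi}=|\xi|^{2\sigma}e^{ix\cdot\xi}$.

Let $\mathcal L_\sigma(\Rn)$ be the space of functions that are integrable against $(1+|x|)^{-n-2\sigma}$, and let $\Omega$ be $\Rn$ or $\Rn\setminus\{0\}$. By a \emph{solution in $\Omega$} we mean a nonnegative $u\in\mathcal L_\sigma(\Rn)$ such that $f:=|x|^{-\alpha}u^p\in L^1_{loc}(\Omega)$ and
\[
\int_{\Rn}u\,\Ds\varphi\,dx=\int_{\Rn}f\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]

The older route to the integral equation passes through the signs of the intermediate Laplacians of $u$. See Wei--Xu \cite{WX} and Chen--Li--Ou \cite{CLO} for integer $\sigma$ and $\alpha=0$, and Cao--Dai--Qin \cite{CDQ} for classical solutions with non-integer $\sigma>1$ and $\alpha\le0$. For integer $\sigma$, Caristi, D'Ambrosio and Mitidieri \cite{CDM} showed that decay of the averages of $u$ over large annuli is enough, and Ng\^o and Ye \cite{NY} applied this to \eqref{PDE}. The following result for all orders is the main theorem of Yang \cite[Theorem 1.1]{Y}. Our purpose is to give it a simpler proof.

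\begin{theorem}\label{main}
Let $u$ satisfy one of the following conditions:
\begin{itemize}
\item[$(1)$] $u\in C(\Rn)$ is a solution of \eqref{PDE} in $\Rn$;
\item[$(2)$] $u\in C(\Rn\setminus\{0\})$ is a solution of \eqref{PDE} in $\Rn\setminus\{0\}$, and $p\ge\frac{n-\alpha}{n-2\sigma}$.
\end{itemize}
Then, with a constant $C_{n,\sigma}>0$,
\begin{equation}\label{IE}
u(x)=C_{n,\sigma}\int_{\Rn}\frac{|y|^{-\alpha}u(y)^p}{|x-y|^{n-2\sigma}}\,dy\qquad\text{for all }x\ne0.
\end{equation}
In case $(1)$ the identity also holds at $x=0$.
\end{theorem}

The proof in \cite{Y} builds on work of Ao, Gonz\'alez, Hyder and Wei \cite{AGHW} and has four parts. The singularity is removed by a dyadic argument and a commutator estimate. The integrability of $u$ at infinity is improved by a bootstrap. Weighted bounds are then derived for the potential of $f$. Finally, a Liouville theorem for $\sigma$-harmonic functions identifies $u$ with this potential. The latest treatment for all orders that we know of, by Xu and Yang \cite[Section 2]{XY}, allows more general nonlinearities in $\Rn$ and follows the last three of these steps.

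We work instead with the single quantity
\begin{equation}\label{H}
H(r)=\int_{\Rn}\frac{u(x)}{(r+|x|)^{n+2\sigma}}\,dx,\qquad r>0,
\end{equation}
which is finite by the definition of a solution. For fixed $r$, the equation bounds the contribution of \emph{every} dyadic annulus to $H(r)$ by a multiple of $H(r)^{1/p}$. Summing these bounds gives an estimate for $H(r)$ in one step. The errors made by cutting off a test function near the origin or near infinity are controlled by $H$, and Theorem \ref{main} follows. Apart from basic real analysis, the only fact we quote is the Fourier transform of the Riesz kernel.

Several ingredients come from earlier work. Rescaled test functions combined with H\"older's inequality are the method of Mitidieri and Pohozaev \cite{MP}. Dyadic summation followed by absorption is applied to $\int_{B_\eps}u$ in \cite[Section 2.1]{AGHW} and \cite[Proposition 2.2]{Y}. Our simplification comes from applying it to the whole of \eqref{H}, nonlocal tail included. The passage from decay of averages to a representation formula is the strategy of \cite{CDM,NY} in the local case. For $\sigma<1$, tail bounds like ours appear in \cite[Section 2]{LLZ}, where they are deduced from the representation formula.

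The estimate for $H$ also shortens the proof of the first application in \cite{Y}.

\begin{theorem}[{\cite[Theorem 1.4]{Y}}]\label{liouville}
If $1<p<\frac{n+2\sigma-2\alpha}{n-2\sigma}$, then the only solution $u\in C(\Rn)$ of \eqref{PDE} in $\Rn$ is $u\equiv0$.
\end{theorem}

Earlier cases are due to Dai--Qin \cite{DQ}, Cao--Dai--Qin \cite{CDQ} and Ng\^o--Ye \cite{NY}, among others. As in the method of scaling spheres of \cite{DQ}, we get a lower bound for $u$ from spheres centered at the origin. In \cite{DQ,Y} this bound is then improved by an iteration. Here it contradicts the estimate for $H$ at once.

The second application concerns solutions that may be singular.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{Y}}]\label{symmetry}
Let $0\le\alpha<2\sigma$ and $\frac{n-\alpha}{n-2\sigma}\le p\le\frac{n+2\sigma-\alpha}{n-2\sigma}$, and let $u\in C(\Rn\setminus\{0\})$ be a solution of \eqref{PDE} in $\Rn\setminus\{0\}$. If $\alpha=0$ and $p=\frac{n+2\sigma}{n-2\sigma}$, assume also that $u$ has no continuous extension to the origin. Then $u$ is a nonincreasing function of $|x|$.
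\end{theorem}

In \cite{Y} the range $p>\frac{n+2\sigma-2\alpha}{n-2\sigma}$ is treated separately, and only symmetry is asserted in that range. We derive both applications from Lemma \ref{spheres}, a version of Li's moving spheres in integral form \cite{Li} with the small-measure argument of Chen--Li--Ou \cite{CLO}. We compare inside the sphere and in the supremum norm, so we need neither the Hardy--Littlewood--Sobolev inequality nor differentiability of $u$. The existence results of \cite{Y} are not considered here.

Theorems \ref{main}, \ref{liouville} and \ref{symmetry} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}, respectively. We write $B_r(z)$ for the open ball with center $z$ and radius $r$, and put $B_r=B_r(0)$ and $A_r=B_{2r}\setminus B_r$. Integrals without a domain are over $\Rn$.

\section{The integral representation}\label{S2}

Set
\[
d=n+2\sigma,\qquad \theta=1-\frac1p,\qquad \beta=\frac{2\sigma-\alpha}{p-1},\qquad b=\min\{\beta,\,n-2\sigma\}.
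\]
Then $0<b<n$, and the condition $p\ge\frac{n-\alpha}{n-2\sigma}$ is equivalent to $\beta\le n-2\sigma$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and let $\eta_r(x)=\eta(x/r)$. The size of a smooth function at scale $r$ is measured by
\[
[\varphi]_r=\max_{0\le i\le 2k+2}r^i\|\nabla^i\varphi\|_{L^\infty(\Rn)},
\]
where $k$ is the integer part of $\sigma$. We begin with the standard bound for test functions.

\begin{lemma}\label{test}
There is $C=C(n,\sigma)$ such that $\|\Ds\varphi\|_{L^\infty}\le C[\varphi]_1$ for every smooth $\varphi$ with $[\varphi]_1<\infty$, and such that, for $0\le u\in\mathcal L_\sigma(\Rn)$,
\begin{equation}\label{basic}
\int u\,|\Ds\varphi|\,dx\le C[\varphi]_r\,r^nH(r)\qquad\text{for all }r>0,\ \varphi\in C_c^\infty(B_{4r}).
\end{equation}
\end{lemma}

\begin{proof}
Both claims are clear for integer $\sigma$, so let $\sigma'>0$. For $h=(-\Delta)^k\varphi$, the numerator in \eqref{def} is bounded in absolute value by $C[\varphi]_1\min\{1,|y|^2\}$. This gives the first claim. If $\varphi\in C_c^\infty(B_4)$ and $|x|\ge8$, integration by parts gives
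\[
|\Ds\varphi(x)|=c_{n,\sigma'}\Big|\int_{B_4}\varphi(y)\,\Delta_y^k|x-y|^{-n-2\sigma'}dy\Big|\le C[\varphi]_1|x|^{-d}.
\]
Hence $|\Ds\varphi|\le C[\varphi]_1(1+|x|)^{-d}$ in $\Rn$. By scaling, $|\Ds\varphi|\le C[\varphi]_r\,r^n(r+|x|)^{-d}$ for $\varphi\in C_c^\infty(B_{4r})$, which implies \eqref{basic}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $u$ be a solution of \eqref{PDE} in $\Rn\setminus\{0\}$. Then there is a constant $C$ such that
\begin{equation}\label{decay}
H(r)\le Cr^{-2\sigma-b}
\end{equation}
for all $r\ge1$. If $\beta\le n-2\sigma$, then \eqref{decay} holds for all $r>0$, with $C$ independent of $u$.
\end{proposition}

\begin{proof}
Let $r,s>0$. The function $\eta_{2s}-\eta_{s/2}\in C_c^\infty(B_{4s}\setminus\{0\})$ is nonnegative and equals $1$ on $A_s$. We test the equation with it, and use \eqref{basic} and the inequality $s(r+|x|)\le(r+s)(s+|x|)$. This gives
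\[
\int_{A_s}f\,dx\le Cs^nH(s)\le Cs^{-2\sigma}(r+s)^dH(r).
\]
By H\"older's inequality and the identity $(2\sigma-\alpha)/p=\beta\theta$,
\begin{equation}\label{annulus}
\int_{A_s}\frac{u\,dx}{(r+|x|)^d}
\le\frac{Cs^{n\theta+\alpha/p}}{(r+s)^d}\Big(\int_{A_s}f\,dx\Big)^{1/p}
\le C\Big(\frac{s^{n-\beta}}{(r+s)^d}\Big)^{\theta}H(r)^{1/p}.
\end{equation}
Now let $s$ run over the numbers $2^j$, $j\in\mathbb Z$. Since $0<b<n$, summing two geometric series gives
\[
\sum_s\Big(\frac{s^{n-b}}{(r+s)^d}\Big)^{\theta}
\le r^{-d\theta}\sum_{s\le r}s^{(n-b)\theta}+\sum_{s>r}s^{-(2\sigma+b)\theta}
\le Cr^{-(2\sigma+b)\theta}.
\]

If $\beta\le n-2\sigma$, then $\beta=b$, and the sum of \eqref{annulus} over all $s$ yields
\[
H(r)\le Cr^{-(2\sigma+b)\theta}H(r)^{1/p}.
\]
As $H(r)$ is finite, this is \eqref{decay}. Otherwise we sum only over $s\ge1$, where $s^{-\beta}\le s^{-b}$. For $r\ge1$, Young's inequality then gives
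\[
H(r)\le r^{-d}\int_{B_1}u\,dx+Cr^{-(2\sigma+b)\theta}H(r)^{1/p}\le Cr^{-2\sigma-b}+\tfrac12H(r),
\]
and \eqref{decay} follows again.
\end{proof}

For small $r$, estimate \eqref{decay} extends the equation across the origin.

\begin{proposition}\label{remove}
If $\beta\le n-2\sigma$, then every solution of \eqref{PDE} in $\Rn\setminus\{0\}$ is a solution in $\Rn$.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(\Rn)$ and $0<\eps<1$, so that $[\varphi\eta_\eps]_\eps\le C_\varphi$. Testing with $\varphi-\varphi\eta_\eps$ and using \eqref{basic} and \eqref{decay}, we get
\begin{equation}\label{cut}
\Big|\int f\varphi(1-\eta_\eps)\,dx-\int u\,\Ds\varphi\,dx\Big|\le C_\varphi\,\eps^nH(\eps)\le C_\varphi\,\eps^{n-2\sigma-\beta}.
\end{equation}
The right-hand side is bounded, so the choice $\varphi=\eta$ and Fatou's lemma give $f\in L^1(B_1)$. By \eqref{cut} and dominated convergence, it remains to show that $\eps^nH(\eps)\to0$ as $\eps\to0$.

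This is clear unless $\beta=n-2\sigma$. In that case, let $\delta>0$. Since $|x|^{2\sigma}f=(|x|^\beta u)^{p-1}u$, we have $u\le\delta|x|^{-\beta}+\delta^{1-p}|x|^{2\sigma}f$. Using this in $B_1$, we find
\[
\eps^nH(\eps)\le\delta\int\frac{\eps^n|x|^{2\sigma-n}}{(\eps+|x|)^d}\,dx
+\delta^{1-p}\int_{B_1}\Big(\frac{\eps}{\eps+|x|}\Big)^nf\,dx
+\eps^n\int_{\Rn\setminus B_1}\frac{u}{|x|^d}\,dx.
\]
The first integral is finite and, by scaling, independent of $\eps$. The other two terms tend to $0$ by dominated convergence. Since $\delta$ is arbitrary, $\eps^nH(\eps)\to0$.
\end{proof}

For large $r$, estimate \eqref{decay} allows us to test the equation with a Riesz potential. Recall from \cite[Chapter V, \S1]{St} that for $0<2\sigma<n$ there is $C_{n,\sigma}>0$ such that $\Phi(x)=C_{n,\sigma}|x|^{2\sigma-n}$ has Fourier transform $|\xi|^{-2\sigma}$ in the sense of tempered distributions.

\begin{proof}[Proof of Theorem \ref{main}]
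By Proposition \ref{remove}, $u$ is a solution in $\Rn$ in both cases. Take $0\le g\in C_c^\infty(\Rn)$, $g\not\equiv0$, and let $\psi=\Phi*g$. The function $\widehat\psi=|\xi|^{-2\sigma}\widehat g$ is integrable and decays rapidly, so Fourier inversion gives $\Ds\psi=g$ pointwise. Directly from the convolution, $\psi$ is smooth and
\[
\psi\ge c(1+|x|)^{2\sigma-n},\qquad |\nabla^i\psi|\le C_i(1+|x|)^{2\sigma-n-i}\quad(i\ge0).
\]
The test functions $\psi_j=\psi\eta_{2^j}$, $j\ge0$, increase to $\psi$, and $[\psi-\psi_j]_1\to0$. Thus $\Ds\psi_j\to g$ uniformly, by Lemma \ref{test}. With $r=2^j$, the difference $\psi_{j+1}-\psi_j$ is supported in $B_{4r}\setminus B_r$, so $[\psi_{j+1}-\psi_j]_r\le Cr^{2\sigma-n}$. By \eqref{basic} and \eqref{decay},
\[
\int u\,|\Ds(\psi_{j+1}-\psi_j)|\,dx\le Cr^{2\sigma}H(r)\le C2^{-jb}.
\]
Hence $u\,\Ds\psi_j$ converges in $L^1(\Rn)$, and its limit must be $ug$. Monotone convergence and Tonelli's theorem now give
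\[
\int ug\,dx=\lim_{j\to\infty}\int u\,\Ds\psi_j\,dx=\lim_{j\to\infty}\int f\psi_j\,dx=\int f\psi\,dx=\int(\Phi*f)\,g\,dx.
\]
Therefore $\int f\,(1+|x|)^{2\sigma-n}dx<\infty$ and, $g$ being arbitrary, $u=\Phi*f$ almost everywhere.

Finally, $\Phi*f$ is continuous in any ball $B$ such that $f\in L^q(B)$ for some $q>\frac n{2\sigma}$. Indeed, $\Phi*(f\mathbf 1_B)$ is continuous because $\Phi\in L^{q/(q-1)}_{loc}$, and the remaining part is continuous in $B$ by dominated convergence. Every $x\ne0$ lies in such a ball. In case $(1)$ so does the origin, since $\alpha<2\sigma$. Thus \eqref{IE} holds at all the stated points.
\end{proof}

\begin{remark}\rm
Continuity of $u$ was used only in the last paragraph. Without it, \eqref{IE} holds almost everywhere.

For integer $\sigma$, the hypothesis $u\in\mathcal L_\sigma(\Rn)$ can be weakened to $u\in L^1_{loc}(\Rn)$, as in \cite{NY,Y}. To see this, test with $\chi=(\eta_{2s}-\eta_{s/2})^m$ for an integer $m\ge2\sigma/\theta$. Since $|\Ds\chi|\le Cs^{-2\sigma}\chi^{1/p}$, H\"older's inequality gives $\int f\chi\le Cs^{n-2\sigma-\beta}$ and then $\int_{A_s}u\le Cs^{n-\beta}$. Hence $u\in\mathcal L_\sigma(\Rn)$.
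\end{remark}

\section{The Liouville-type theorem}\label{S3}

A nonnegative solution of \eqref{IE} is either zero or positive. Let $u\in C(\Rn\setminus\{0\})$ be a positive one, and fix a center $z\in\Rn$. For $\lambda>0$ and $x\ne z$, put
\[
t(x)=\frac{\lambda}{|x-z|},\qquad x^*=z+t(x)^2(x-z),\qquad u_\lambda(x)=t(x)^{n-2\sigma}u(x^*),
\]
and let $D_\lambda=\{x\in B_\lambda(z): x\ne z,\ x\ne0,\ x^*\ne0\}$. Expanding the squares shows that $|x^*-y^*|=t(x)t(y)|x-y|$ and that, for all $x\in\Rn$ and $y\ne z$,
\begin{equation}\label{geom}
\frac{|x-y^*|^2}{t(y)^2}=|x-y|^2+\frac{(\lambda^2-|x-z|^2)(\lambda^2-|y-z|^2)}{\lambda^2}.
\end{equation}
Hence the kernel $\Psi(x,y)=t(y)^{n-2\sigma}\Phi(x-y^*)$ is symmetric, and $0<\Psi(x,y)<\Phi(x-y)$ for $x,y\in D_\lambda$.

In \eqref{IE}, we map the exterior of $B_\lambda(z)$ to its interior by the inversion, whose Jacobian is $t^{2n}$. With $f_\lambda(y)=t(y)^{n+2\sigma}f(y^*)$, this gives, for $x\in D_\lambda$,
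\begin{align*}
u(x)&=\int_{D_\lambda}\big(\Phi(x-y)f(y)+\Psi(x,y)f_\lambda(y)\big)\,dy,\\
u_\lambda(x)&=\int_{D_\lambda}\big(\Psi(x,y)f(y)+\Phi(x-y)f_\lambda(y)\big)\,dy.
\end{align*}
Subtracting, we obtain the usual comparison identity (cf.\ \cite{Li})
\begin{equation}\label{diff}
u(x)-u_\lambda(x)=\int_{D_\lambda}\big(\Phi(x-y)-\Psi(x,y)\big)\,\frac{u(y)^p-Q_\lambda(y)u_\lambda(y)^p}{|y|^\alpha}\,dy,
\end{equation}
where
\[
Q_\lambda(y)=t(y)^{n+2\sigma-p(n-2\sigma)}\Big(\frac{|y|}{|y^*|}\Big)^\alpha.
\]

\begin{lemma}\label{spheres}
Let $L>0$, and assume either that $L<|z|$, or that $z=0$ and $u\in C(\Rn)$. Suppose that for each $\lambda\in(0,L)$ the following hold in $D_\lambda$:
\begin{itemize}
\item[{\rm(a)}] $Q_\lambda\ge1$;
\item[{\rm(b)}] $Q_\lambda\not\equiv1$ or $u_\lambda\not\equiv u$.
\end{itemize}
Then $u\le u_\lambda$ in $D_\lambda$ for every $\lambda\in(0,L)$.
\end{lemma}

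\begin{proof}
For $0<\lambda<L$, consider the open set $E_\lambda=\{x\in D_\lambda:u(x)>u_\lambda(x)\}$. We first find $c_0>0$, independent of $\lambda$, such that
\begin{equation}\label{gap}
E_\lambda=\emptyset\qquad\text{or}\qquad|E_\lambda|\ge c_0.
\end{equation}
Suppose $E_\lambda\ne\emptyset$. Since $u$ is bounded in $B_L(z)$, the number $M=\sup_{E_\lambda}(u-u_\lambda)$ is positive and finite. By (a), the function $u^p-Q_\lambda u_\lambda^p$ is at most $pu^{p-1}M\le CM$ in $E_\lambda$, and it is nonpositive in $D_\lambda\setminus E_\lambda$. Let $\gamma=2\sigma-\max\{\alpha,0\}\in(0,n)$. For $x\in E_\lambda$, identity \eqref{diff} gives
\begin{align*}
u(x)-u_\lambda(x)&\le CM\int_{E_\lambda}|x-y|^{2\sigma-n}|y|^{-\alpha}\,dy\\
&\le CM\int_{E_\lambda}\big(|x-y|^{\gamma-n}+|y|^{\gamma-n}\big)\,dy\le CM|E_\lambda|^{\gamma/n}.
\end{align*}
Taking the supremum over $x$ proves \eqref{gap}.

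Let $G=\{\lambda\in(0,L):E_\lambda=\emptyset\}$. By \eqref{gap}, $G$ contains all small $\lambda$, and by continuity it is closed in $(0,L)$. It is also open. Indeed, let $\lambda\in G$. By (a) and (b), the continuous function $u^p-Q_\lambda u_\lambda^p$ is nonpositive and not identically zero in $D_\lambda$. So \eqref{diff} gives $u<u_\lambda$ in $D_\lambda$. It follows that $\mathbf 1_{E_\mu}\to0$ almost everywhere as $\mu\to\lambda$. Since $E_\mu\subset B_L(z)$, we get $|E_\mu|\to0$, and \eqref{gap} shows that $\mu\in G$ for $\mu$ near $\lambda$. Hence $G=(0,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose $u\not\equiv0$. By Theorem \ref{main}, $u$ is a positive solution of \eqref{IE}. Take $z=0$. Then $|y^*|=t(y)^2|y|$, so that
\[
Q_\lambda=t^{\,n+2\sigma-2\alpha-p(n-2\sigma)}>1\qquad\text{in }D_\lambda.
\]
Lemma \ref{spheres} applies with every $L$ and gives $u(e)\le\lambda^{n-2\sigma}u(\lambda^2e)$ whenever $|e|=1<\lambda$. Thus $u(x)\ge c|x|^{-(n-2\sigma)/2}$ for $|x|>1$, with $c>0$. Integrating over $A_r$, we get
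\[
H(r)\ge c\,r^{-2\sigma-(n-2\sigma)/2}\qquad\text{for }r>1.
\]
But the assumption on $p$ is equivalent to $\beta>\frac{n-2\sigma}2$. Hence $b>\frac{n-2\sigma}2$, and the last inequality contradicts \eqref{decay} for large $r$.
\end{proof}

\section{Radial symmetry}\label{S4}

We now apply Lemma \ref{spheres} to spheres that leave the origin outside.

\begin{proof}[Proof of Theorem \ref{symmetry}]
By Theorem \ref{main}, we may assume that $u$ is a positive solution of \eqref{IE}. Let $0<\lambda<|z|$ and $y\in D_\lambda$. At $x=0$ the last term of \eqref{geom} is negative, so $|y^*|<t(y)|y|$. Consequently
\[
Q_\lambda(y)=t(y)^{n+2\sigma-\alpha-p(n-2\sigma)}\Big(\frac{t(y)|y|}{|y^*|}\Big)^\alpha\ge1,
\]
and the inequality is strict unless $\alpha=0$ and $p=\frac{n+2\sigma}{n-2\sigma}$. In that exceptional case $u_\lambda\not\equiv u$ in $D_\lambda$. For otherwise $u(w)=t(w^*)^{2\sigma-n}u(w^*)$ for all small $w\ne0$, and the right-hand side is continuous at $w=0$, contrary to the hypothesis. Lemma \ref{spheres} therefore gives
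\begin{equation}\label{all}
u\le u_\lambda\quad\text{in }D_\lambda\qquad\text{whenever }0<\lambda<|z|.
\end{equation}

Let $x\ne y$ satisfy $0<|x|\le|y|$. For $\kappa>0$, choose
\[
z=y+\kappa(y-x),\qquad\lambda^2=\kappa(\kappa+1)|x-y|^2.
\]
Then $t(y)^2=1+1/\kappa$ and $y^*=x$, so $y\in D_\lambda$. Moreover,
\[
|z|^2-\lambda^2=(\kappa+1)|y|^2-\kappa|x|^2>0.
\]
By \eqref{all}, $u(y)\le(1+1/\kappa)^{(n-2\sigma)/2}u(x)$. Letting $\kappa\to\infty$, we conclude that $u(y)\le u(x)$ whenever $0<|x|\le|y|$. This proves both the radial symmetry and the monotonicity.
\end{proof}

\end{document}
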